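\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{exa}{Example}
\newtheorem{rem}{Remark}

\def\hn{{\widehat\nabla}}
\def\hH{{\widehat H}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\CP{{\mathbb{CP}}}
\def\RP{{\mathbb{RP}}}
\def\cL{{\mathscr L}}
\def\tL{{\widetilde{\mathscr L}}}
\def\cK{{\mathscr K}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}

\title[Twistor surfaces of Zoll metrics]
{Generalized minimal Lagrangians and the twistor surfaces of Zoll metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Zoll metric on $S^2$ determines a totally real Lagrangian projective plane in the complement of a conic in $\CP^2$. LeBrun and Mason conjectured that every such plane homotopic to the standard one arises in this way, and they raised the problem of whether these planes form a connected set. In this article we settle both questions. The space of totally real Lagrangian planes is contractible. To prove this, we make the Lagrangian angle of any given plane constant (so that the plane is stationary for the generalized Lagrangian mean curvature flow of Smoczyk and Wang), using a non-integrable almost K\"ahler structure, and then deform that structure to the Eguchi--Hanson structure. The conjectured correspondence is false: an explicit plane has a neighborhood that contains the twistor surface of no Zoll metric. We also deform every Zoll metric with docile twistor surface to a round metric. Whether the space of all Zoll metrics is connected remains open.
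\end{abstract}
\maketitle

\section{Introduction}

Zoll metrics on $S^2$, whose geodesics are all simple closed curves of one length, come in infinite-dimensional families \cite{z,gu}. They are well understood near the round metric. The main tool for studying all of them at once is the twistor construction of LeBrun and Mason \cite{lm1}, which turns the problem into one about Lagrangian surfaces.

Write $z\cdot z=z_1^2+z_2^2+z_3^2$ and let $Q\subset\CP^2$ be the conic $z\cdot z=0$. Its complement is the quotient of the affine quadric
\[
X=\{z\in\C^3: z\cdot z=1\}
\]
by the involution $\sigma(z)=-z$. The quadric carries the holomorphic area form $\Upsilon(U,V)=\det(z,U,V)$, and $\sigma^*\Upsilon=-\Upsilon$. Thus the symplectic form $\omega=\im\Upsilon$ descends to $\CP^2\setminus Q$ up to sign, which is enough to define Lagrangian surfaces there.

\begin{dfn}
Let $\cL$ be the space of closed, connected, embedded surfaces in $\CP^2\setminus Q$ that are totally real and Lagrangian, with the $C^\infty$ topology.
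\end{dfn}

LeBrun and Mason embed the space of unoriented geodesics of a Zoll metric as a member of $\cL$, which we call a \emph{twistor surface}. The round metric gives the standard $\RP^2$. Their Conjecture 5.1 in \cite{lm1} has two parts. The first says that the moduli space of Zoll metrics is connected. The second says that, after a marking is chosen, Zoll metrics correspond bijectively to the members of $\cL$ that are homotopic to the standard $\RP^2$. They point out that to pass from the second part to the first one must also know that this set of Lagrangians is connected.

The correspondence is known to be injective \cite{ro}. Its image contains a neighborhood of $\RP^2$ \cite{lm1}, and more generally the \emph{docile} members of $\cL$, those transverse to all tangent lines of $Q$ \cite{lm2}. Our aim is to decide the two global questions about $\cL$. The connectedness problem has a positive answer, and no homotopy assumption is needed.

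\begin{thm}\label{contractible}
The space $\cL$ is contractible. In particular, every member of $\cL$ is isotopic to the standard $\RP^2$ through totally real Lagrangian surfaces.
\end{thm}

The second part of the conjecture fails, and it cannot be repaired by a genericity assumption.

\begin{thm}\label{counter}
There is a real-analytic $N\in\cL$ with a neighborhood in $\CP^2$ that contains no twistor surface of a Zoll metric. In particular, the twistor surfaces are not dense in $\cL$.
\end{thm}

So the first part of the conjecture cannot be reached by the proposed route, and we do not settle it. We prove it for the metrics constructed in \cite{lm2}.

\begin{thm}\label{docile}
The docile members of $\cL$ form a contractible set. Every Zoll metric with a docile twistor surface is joined to a round metric by a continuous path of Zoll metrics.
\end{thm}

The proof of Theorem \ref{contractible} takes place in the almost K\"ahler setting of Smoczyk and Wang \cite{sw}. They showed that the mean curvature theory of Lagrangians does not need a K\"ahler--Einstein metric. An almost K\"ahler structure will do, provided that the Levi-Civita connection is replaced by a metric and complex connection with torsion that satisfies an Einstein condition. On $(X,\omega)$ we find a contractible family of such structures. It is so large that every totally real Lagrangian sphere has vanishing generalized mean curvature for some member. On the other hand, each member admits exactly one such sphere. We therefore do not run the flow. We move the structure to the Eguchi--Hanson structure and follow the stationary sphere. The structure adapted to a given sphere is built with a cutoff function and is in general not integrable, which the setting of \cite{sw} allows.

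\begin{rem}
If the totally real condition is dropped, the space of Lagrangian spheres in $(X,\omega)\cong T^*S^2$ is known to be connected \cite{hi} and weakly contractible \cite{hpw}. Those isotopies need not avoid complex tangencies. Totally real Lagrangians in $X$ are positive Lagrangians in the sense of Solomon \cite{so}, and circle-invariant ones were treated with the classical flow by Lotay and Oliveira \cite{lo}. Viewing Lagrangian solutions of an elliptic equation in dimension two as pseudoholomorphic curves goes back to Gromov \cite{gr} and Labourie \cite{la}. For special Lagrangians in Ricci-flat surfaces it is used, for example, in \cite{cjl}.
\end{rem}

\begin{rem}
The surface in Theorem \ref{counter} is rotationally symmetric. The appendix of \cite{lm1} works out the twistor construction for rotationally symmetric Zoll structures, and Nakata \cite{na} found a related breakdown of the correspondence for self-dual Zollfrei metrics. Our obstruction excludes all nearby surfaces, symmetric or not.
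\end{rem}

The plan is the following. In \S\ref{sec ak} we construct the almost K\"ahler structures and their Einstein connections. In \S\ref{sec lag} we prove that each structure has a unique stationary sphere. In \S\ref{sec disc} we study holomorphic discs through their residues and prove Theorems \ref{contractible}, \ref{counter} and \ref{docile}. Examples are collected in \S\ref{sec ex}.

\section{Almost K\"ahler structures on the affine quadric}\label{sec ak}

Let $I$ be the complex structure of $X$ and put $\eta=\re\Upsilon$. The quadric retracts onto the real sphere $S=X\cap\R^3$, which covers the standard $\RP^2$. We orient $S$ by $\eta$. Then $S$ generates $H_2(X;\mathbb Z)$ and $\int_S\eta=4\pi$.

\subsection{Hermitian forms and Einstein connections}~

\begin{dfn}
A \emph{Hermitian form} on $X$ is a positive real $(1,1)$-form $\kappa$ with $\kappa\wedge\kappa=\omega\wedge\omega$. It is not required to be closed.
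\end{dfn}

Any positive $(1,1)$-form becomes a Hermitian form after multiplication by a unique positive function. We call this \emph{normalizing} it.

Given $\kappa$, let $g=\langle\cdot,\cdot\rangle=\kappa(\cdot,I\cdot)$, and define $J$ and $K$ by
\[
\omega=g(J\cdot,\cdot),\qquad \eta=g(K\cdot,\cdot).
\]
At each point $\Upsilon$ is the wedge product of a unitary coframe. Hence $I,J,K$ are orthogonal, pairwise anticommuting almost complex structures, with $IK=J$. Since $\omega$ is closed, $(X,\omega,g,J)$ is almost K\"ahler. The form
\[
\Omega=\eta-i\kappa
\]
satisfies $\Omega(J\cdot,\cdot)=i\,\Omega$, so it has type $(2,0)$ for $J$.

In \cite{sw}, a connection $\hn$ with $\hn g=0$ and $\hn J=0$ is called \emph{Einstein} if its Ricci form $\frac12\operatorname{trace}(\widehat R\circ J)$ is a function times $\omega$. The associated generalized mean curvature flow then preserves Lagrangians.

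\begin{lem}\label{connection}
Let $\nabla$ be the Levi-Civita connection of $g$. The connection
\[
\hn_UV=\tfrac14\bigl(\nabla_UV-I\nabla_U(IV)-J\nabla_U(JV)-K\nabla_U(KV)\bigr)
\]
makes $g,I,J,K$ and $\Omega$ parallel. It is Einstein, with vanishing Ricci form.
\end{lem}

\begin{proof}
This is the average of the conjugates of $\nabla$ under the finite group $\{\pm1,\pm I,\pm J,\pm K\}$ of bundle isometries. It is therefore metric and commutes with the group. The curvature $\widehat R$ commutes with $K$, while $J$ anticommutes with $K$. Conjugating by $K$ shows that $\operatorname{trace}(\widehat R\circ J)$ equals its own negative.
\end{proof}

\subsection{The Eguchi--Hanson structure}~

A suitable constant multiple $\kappa_0$ of $i\partial\bar\partial\sqrt{1+|z|^2}$ is a Hermitian form. Its metric $g_0$ is the Eguchi--Hanson metric, see \cite{st}. This metric is hyperk\"ahler and complete, with bounded curvature and positive injectivity radius. The form $\kappa_0$ is exact and $\sigma$-invariant. It vanishes on $S$, because complex conjugation preserves its potential.

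For a compact set $W\subset X$, let $\cK_W$ be the space of Hermitian forms equal to $\kappa_0$ outside $W$, with the $C^\infty$ topology. For $\kappa\in\cK_W$ and $t\in[0,1]$, put
\begin{equation}\label{segment}
\kappa_t=\text{the normalization of }(1-t)\kappa_0+t\kappa.
\end{equation}
This is a smooth path in $\cK_W$ from $\kappa_0$ to $\kappa$.

\section{The geometry of totally real Lagrangian surfaces}\label{sec lag}

Let $\tL$ be the space of closed, connected, embedded, totally real Lagrangian surfaces in $X$. Fix a Hermitian form $\kappa$. If $e_1,e_2$ is an orthonormal basis of a Lagrangian plane, then $e_2$ is orthogonal to $e_1$ and $Je_1$, so
\[
e_2=\kappa(e_1,e_2)\,Ie_1+\eta(e_1,e_2)\,Ke_1 .
\]
The plane is thus $I$-complex exactly when $\eta$ vanishes on it. We orient each $L\in\tL$ by $\eta$. Then
\begin{equation}\label{angle}
\Omega|_L=e^{i\theta}dA,\qquad e_2=K_\theta e_1,\qquad K_\theta:=\cos\theta\,K-\sin\theta\,I,
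\end{equation}
for a function $\theta:L\to(-\frac\pi2,\frac\pi2)$ and any oriented orthonormal frame.

\begin{lem}\label{topology}
Every $L\in\tL$ is a sphere homologous to $S$, and $S\cdot S=-2$. Taking preimages identifies $\cL$ with the set of $\sigma$-invariant members of $\tL$.
\end{lem}

\begin{proof}
The map $I$ identifies $TL$ with the normal bundle and reverses orientation. So $L\cdot L=-\chi(L)$, and in particular $S\cdot S=-2$. Write $[L]=k[S]$. Then $k>0$ because $\int_L\eta>0$, and $\chi(L)=2k^2$. Hence $k=1$ and $L$ is a sphere. It follows that any two members of $\tL$ intersect. The preimage of a member of $\cL$ is therefore connected.
\end{proof}

On a Lagrangian surface, the generalized mean curvature form of \cite{sw} is
\[
\hH(V)=\sum_{k=1}^2\langle Je_k,\hn_Ve_k\rangle ,
\]
and the generalized mean curvature vector is $J$ applied to its metric dual.

\begin{lem}\label{dtheta}
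For the connection of Lemma \ref{connection} we have $\hH=d\theta$.
\end{lem}

\begin{proof}
Write $\hn_Ve_k=\sum_l(a_{kl}e_l+b_{kl}Je_l)$. Then $a_{kk}=0$ and $\hH(V)=b_{11}+b_{22}$. Since $\Omega$ is parallel and of type $(2,0)$, differentiating $\Omega(e_1,e_2)=e^{i\theta}$ gives $V(e^{i\theta})=i(b_{11}+b_{22})e^{i\theta}$.
\end{proof}

\begin{dfn}
A sphere $L\in\tL$ is \emph{$\kappa$-minimal} if $\hH=0$, that is, if it is stationary for the generalized mean curvature flow of $\hn$.
\end{dfn}

By Lemma \ref{dtheta} and (\ref{angle}), the following are equivalent for an embedded sphere $L\subset X$:
\begin{itemize}
\item $L$ is $\kappa$-minimal;
\item $L\in\tL$ and $\kappa|_L$ is a constant multiple of $\eta|_L$;
\item $L$ is $K_\theta$-holomorphic for a constant $\theta\in(-\frac\pi2,\frac\pi2)$.
\end{itemize}
The closed form $\eta$ tames $K_\theta$, because $\eta(V,K_\theta V)=\cos\theta\,|V|^2$. When $\kappa$ is not closed, the constant $\theta$ is not determined by homology. It can still be estimated.

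\begin{lem}\label{phase}
The angle of a $\kappa$-minimal sphere satisfies $|\tan\theta|\le\sup|\kappa-\kappa_0|_{g_0}$.
\end{lem}

\begin{proof}
As $\kappa_0$ is exact, $\kappa_0|_L$ vanishes at some point. Let $e_1,e_2$ be an oriented $g_0$-orthonormal basis of $TL$ at that point. By (\ref{angle}) for $\kappa_0$ we have $\eta(e_1,e_2)=1$. By (\ref{angle}) for $\kappa$ we have $\kappa|_L=-\tan\theta\,\eta|_L$. Hence $\tan\theta=-(\kappa-\kappa_0)(e_1,e_2)$.
\end{proof}

\begin{lem}\label{compact}
Suppose that $\kappa^j\to\kappa$ in $\cK_W$ and that $L_j$ is $\kappa^j$-minimal. Then a subsequence of $L_j$ converges smoothly to a $\kappa$-minimal sphere.
\end{lem}

\begin{proof}
By Lemma \ref{phase} we may assume that the angles $\theta_j$ converge to some $\theta$ with $|\theta|<\frac\pi2$. The areas $4\pi/\cos\theta_j$ of the $L_j$ are then bounded.

Outside $W$, the sphere $L_j$ is holomorphic for a parallel complex structure of $g_0$, so it is a minimal surface. By the monotonicity formula, it has a definite amount of area in every unit ball that is centered on $L_j$ and disjoint from $W$. Moreover $L_j$ is connected and meets $S$. Hence all $L_j$ lie in one compact set.

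The almost complex structures $K_{\theta_j}$ of $\kappa^j$ converge to the structure $K_\theta$ of $\kappa$, and all are tamed by $\eta$. By Gromov compactness \cite[Theorem 5.3.1]{ms}, a subsequence converges to a stable map of $\eta$-area $4\pi$. The $\eta$-area of a non-constant $K_\theta$-holomorphic sphere is a positive multiple of $4\pi$. So the limit has a single component, this component is simple, and the convergence is smooth after reparametrization.

The structure $K_\theta$ is homotopic to $I$, so its first Chern class vanishes. Since $S\cdot S=-2$, the adjunction formula \cite[Theorem 2.6.4]{ms} shows that the limit is embedded. It is thus $\kappa$-minimal.
\end{proof}

For the deformation theory we use a standard fact twice.

\begin{lem}\label{linear}
Let $P$ be a second order elliptic operator on $S^2$ with smooth coefficients and no zeroth order term. Then $P$ induces an isomorphism $C^{k+2,\alpha}/\R\to C^{k,\alpha}/\R$.
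\end{lem}

\begin{proof}
The induced map has index zero. If $P\psi$ is constant, then evaluation at a maximum and at a minimum of $\psi$ shows that $P\psi=0$. The strong maximum principle makes $\psi$ constant.
\end{proof}

We can now prove the main result of this section.

\begin{pro}\label{unique}
For every $\kappa\in\cK_W$ there is exactly one $\kappa$-minimal sphere $L(\kappa)$. It depends continuously on $\kappa$, and $L(\kappa_0)=S$. If $\kappa$ is $\sigma$-invariant, so is $L(\kappa)$.
\end{pro}

\begin{proof}
A $\kappa_0$-minimal sphere $L$ has $\theta=0$ by Lemma \ref{phase}. So $L$ and $S$ are holomorphic curves for the same complex structure. Since $L\cdot S=-2$, positivity of intersections gives $L=S$.

Consider the path (\ref{segment}), and let $L$ be $\kappa_t$-minimal for some $t$. In a Weinstein neighborhood, the nearby Lagrangian spheres are the graphs of $d\psi$ with $\psi\in C^{2,\alpha}(L)/\R$. We linearize their angle at $\psi=0$. The tangential part of the variation does not contribute, because $\theta$ is constant on $L$. With the right sign convention for $\psi$, the normal part is $V=J\nabla\psi$. Then $\iota_V\Omega|_L=ie^{i\theta}{*d\psi}$, and the variation of $\Omega|_L$ is
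\[
\bigl(d\iota_V\Omega+\iota_Vd\Omega\bigr)\big|_L=ie^{i\theta}\Delta\psi\,dA+(\iota_Vd\Omega)|_L .
\]
The last term is linear in $\nabla\psi$. The variation of the angle is therefore
\[
P\psi=\Delta\psi+\langle b,\nabla\psi\rangle
\]
for a vector field $b$ on $L$. We need the angle to vanish modulo constants. By Lemma \ref{linear} and the implicit function theorem, for each $t'$ near $t$ there is exactly one $\kappa_{t'}$-minimal sphere near $L$. It is smooth by elliptic regularity.

Together with Lemma \ref{compact}, this shows that the number of $\kappa_t$-minimal spheres is finite and locally constant in $t$. It equals one at $t=0$, and hence also at $t=1$. Continuity in $\kappa$ follows from uniqueness and Lemma \ref{compact}.

Finally, suppose that $\sigma^*\kappa=\kappa$. As $\sigma$ changes the signs of $\omega$ and $\eta$, the sphere $\sigma L(\kappa)$ lies in $\tL$, and $\kappa$ is a constant multiple of $\eta$ on it. By uniqueness it equals $L(\kappa)$.
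\end{proof}

\section{Twistor discs and Zoll metrics}\label{sec disc}

\subsection{Holomorphic discs and their residues}~

We use the following properties of the construction in \cite{lm1}, which are summarized in the introduction of \cite{lm2}. Let $N$ be a twistor surface of a Zoll metric on $S^2$.
\begin{itemize}
\item[(T1)] Each $x\in S^2$ determines an embedded holomorphic disc $\Delta_x\subset\CP^2$ with boundary on $N$, which generates $H_2(\CP^2,N)$. These discs depend continuously on $x$, and their interiors are the fibers of a disc bundle $\CP^2\setminus N\to S^2$.
\item[(T2)] The conic $Q$ is a section of this bundle, and $x\mapsto\Delta_x\cap Q$ is a conformal diffeomorphism from $S^2$ to $Q$.
\item[(T3)] The geodesics are the sets $\{x:\gamma\in\partial\Delta_x\}$ with $\gamma\in N$.
\end{itemize}
The metric determines $N$ only up to the symmetries of $Q$. We call all the resulting surfaces twistor surfaces, so the choice of a marking plays no role below.

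Let $D$ be the closed unit disc. Parametrize $\Delta_x$ by $D$ so that it meets $Q$ at $0$, and precompose with $\zeta\mapsto\zeta^2$. Away from $0$ the result lifts to the double cover $X$. The lift is a map of the following kind.

\begin{dfn}
An \emph{odd disc} is a continuous map $f:D\setminus\{0\}\to X$ that is holomorphic in the interior, satisfies $f(-\zeta)=-f(\zeta)$, and has a simple pole at $0$:
\[
f(\zeta)=\xi/\zeta+O(\zeta).
\]
We call $\xi$ its \emph{residue}. It lies on the cone $\mathscr N=\{\xi\ne0:\xi\cdot\xi=0\}$, and we say that $f$ \emph{passes through} $[\xi]\in Q$.
\end{dfn}

Rotating $\zeta$ multiplies the residue by a phase. The residues recover the metric, as we now explain.

Define a holomorphic area form $\Upsilon_0$ on $\mathscr N$ by $U\times V=\Upsilon_0(U,V)\,\xi$. Let $E$ be the Euler field and $\beta=\iota_E\Upsilon_0$. The form $\beta$ is nowhere zero, homogeneous of degree one, and vanishes on the fibers of $\mathscr N\to Q$. Also $d\beta=\Upsilon_0$. So $\alpha=2\re\beta$ identifies $\mathscr N$ with $T^*Q$ minus the zero section, and $\alpha$ becomes the Liouville form. A smooth hypersurface $\Sigma\subset\mathscr N$ that is a circle bundle over $Q$, invariant under phases, is then the unit cotangent bundle of a conformal metric $g_\Sigma$ on $Q$.

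The next lemma is a version of the reconstruction in \cite{lm1,lm2}.

\begin{lem}\label{metric}
Let $L\in\tL$ and let $\Sigma$ be as above. Suppose that $f_\xi$, $\xi\in\Sigma$, is a smooth family of odd discs with boundary on $L$, where $f_\xi$ has residue $\xi$. Then $g_\Sigma$ is a Zoll metric, and $f_\xi(1)$ is constant along its geodesic flow.
\end{lem}

\begin{proof}
Let $U,V\in T_\xi\Sigma$, and let subscripts denote derivatives of the family. The function $F(\zeta)=\det(f,f_U,f_V)=\Upsilon(f_U,f_V)$ is odd and meromorphic. It is real on $\partial D$ because $L$ is Lagrangian.

For $w=\zeta f$ we have $w_U\times w_V=\zeta F(\zeta)\,w$. Letting $\zeta\to0$ shows that $F$ has at most a simple pole, with residue $a=\Upsilon_0(U,V)$. Hence $F=a/\zeta+\bar a\zeta$.

Taking $\zeta=1$, we see that the map $e:\Sigma\to L$, $e(\xi)=f_\xi(1)$, satisfies $e^*\eta=d\alpha$. So $e$ is a submersion whose compact fibers are tangent to $\ker d\alpha$, the direction of the geodesic flow. All geodesics are therefore closed. By the theorem of Gromoll and Grove \cite{gg}, they are simple and of equal length.
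\end{proof}

\subsection{An obstruction}~

Put $z_\pm=z_1\pm iz_2$, so that
\[
X=\{z_+z_-+z_3^2=1\},\qquad \Upsilon=i\,dz_3\wedge dz_+/z_+ .
\]
Let $G$ be an even entire function that is real on $\R$. The automorphism
\[
(z_+,z_-,z_3)\longmapsto\bigl(e^{G(z_3)}z_+,\,e^{-G(z_3)}z_-,\,z_3\bigr)
\]
of $X$ preserves $\Upsilon$ and commutes with $\sigma$. The image $L_G$ of $S$ therefore projects to a surface $N_G\in\cL$. On $L_G$ we have
\begin{equation}\label{LG}
z_3\in[-1,1],\qquad |z_\pm|=e^{\pm G(z_3)}\sqrt{1-z_3^2}\,.
\end{equation}
For $\rho\in[0,1]$ and $r\in(0,\pi)$, define
\[
A(\rho)=\frac1{2\pi}\int_0^{2\pi}G(\rho\cos\tau)\,d\tau,\qquad
s_G(r)=\log\cot\frac r2+A(\sin r).
\]
The map $r\mapsto(s_G(r),\sin r)$ is proper and injective. Let $\Gamma\subset\R^2$ be its image.

\begin{lem}\label{jensen}
Let $f_k$ be odd discs with $f_k(\partial D)$ within distance $1/k$ of $L_G$. Then their residues $\xi^k$ are bounded and bounded away from zero. If $\xi^k\to\xi$ with $\xi_3\neq0$, then
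\[
\bigl(\log|\xi_+/\xi_3|,\ 2|\xi_3|\bigr)\in\Gamma .
\]
\end{lem}

\begin{proof}
The maps $\zeta f_k$ are uniformly bounded by the maximum principle. After passing to a subsequence, they converge locally uniformly to a map $\zeta f$, where $f$ is odd and $f\cdot f=1$. If the residues tended to zero, then $f$ would be holomorphic with $f(0)=0$, which is impossible. This proves the first claim.

Put $\rho=2|\xi_3|$ and $s=\log|\xi_+/\xi_3|$. From $\xi_+\xi_-=-\xi_3^2$ we get
\[
\log|\xi_\pm|=\log(\rho/2)\pm s .
\]
Rotate the parameters so that $\xi_3^k>0$. The function
\[
b_k=z_3\circ f_k-\xi_3^k(\zeta+1/\zeta)
\]
is holomorphic and vanishes at $0$. Its imaginary part tends to zero uniformly on $\partial D$. Hence $b_k\to0$ in $L^2(\partial D)$, and
\[
z_3\circ f=\tfrac\rho2(\zeta+1/\zeta).
\]
Along a subsequence, $z_3\circ f_k(e^{i\tau})\to\rho\cos\tau$ almost everywhere. In particular $\rho\le1$.

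Let $a\ge0$ be defined by $\cosh a=1/\rho$. The mean value of $\log\sqrt{1-\rho^2\cos^2\tau}$ over the circle is
\[
\log\frac{1+\sqrt{1-\rho^2}}2=\log\frac\rho2+a .
\]
The functions $\log|z_\pm\circ f_k|$ are uniformly bounded above on $\partial D$. So (\ref{LG}) and Fatou's lemma give
\[
\limsup_{k\to\infty}\frac1{2\pi}\int_0^{2\pi}\log|z_\pm\circ f_k(e^{i\tau})|\,d\tau
\le\log\frac\rho2+a\pm A(\rho).
\]
Now apply Jensen's inequality to $\zeta\,(z_\pm\circ f_k)$ and use Hurwitz's theorem. We obtain
\begin{equation}\label{two}
\pm s+m_\pm\le a\pm A(\rho),
\end{equation}
where $m_\pm$ is the sum of $\log(1/|\zeta|)$ over the zeros of $z_\pm\circ f$ in the open disc.

If $\rho=1$, then $a=0$ and (\ref{two}) gives $s=A(1)$. If $\rho<1$, then $z_3\circ f=1$ at $\zeta=e^{-a}$. One of the two odd functions $z_\pm\circ f$ therefore vanishes at both points $\pm e^{-a}$. If $m_-\ge2a$, the two inequalities (\ref{two}) force $s=A(\rho)+a$. If $m_+\ge2a$, they force $s=A(\rho)-a$.

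The two solutions of $\sin r=\rho$ have $\log\cot\frac r2=\pm a$. So in every case $(s,\rho)\in\Gamma$.
\end{proof}

\begin{pro}\label{obstruction}
If every neighborhood of $N_G$ contains a twistor surface, then $s_G$ is non-increasing. Equivalently,
\begin{equation}\label{bound}
\rho\sqrt{1-\rho^2}\,|A'(\rho)|\le1\qquad\text{for all }\rho\in[0,1].
\end{equation}
\end{pro}

\begin{proof}
Choose twistor surfaces $N_k$ whose lifts lie within distance $1/k$ of $L_G$. For $s\in\R$, consider the point
\[
[\xi_+:\xi_-:\xi_3]=[e^s:-e^{-s}:1]\in Q .
\]
By (T1) and (T2), one of the twistor discs of $N_k$ passes through this point. Let $\rho_k(s)=2|\xi_3|$, where $\xi$ is the residue of the corresponding odd disc. The function $\rho_k$ is continuous. By Lemma \ref{jensen}, the graphs of the $\rho_k$ over any interval $[-R,R]$ are bounded and accumulate only on $\Gamma$.

Extend the parameter $r$ from the closed set $\Gamma$ to a continuous function $\tilde r:\R^2\to(0,\pi)$, and put $r_k(s)=\tilde r(s,\rho_k(s))$. Then $r_k$ is continuous, and
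\begin{equation}\label{approx}
s_G(r_k(s))-s\longrightarrow0\quad\text{uniformly on }[-R,R].
\end{equation}

Let $r'<r''$. The function $s_G$ is bounded above on $[r',\pi)$ and bounded below on $(0,r'']$. For large $R$, and then large $k$, (\ref{approx}) therefore gives $r_k(R)<r'$ and $r_k(-R)>r''$. By the intermediate value theorem there are $s''<s'$ in $[-R,R]$ with $r_k(s')=r'$ and $r_k(s'')=r''$. Using (\ref{approx}) again and letting $k\to\infty$, we find $s_G(r'')\le s_G(r')$.

Finally,
\[
\sin r\;s_G'(r)=-1+\sin r\cos r\,A'(\sin r).
\]
The last term changes sign under $r\mapsto\pi-r$, so $s_G'\le0$ is equivalent to (\ref{bound}).
\end{proof}

\subsection{Proofs of the main theorems}~

We restate each theorem before its proof.
\setcounter{thm}{0}

\begin{thm}
The space $\cL$ is contractible. In particular, every member of $\cL$ is isotopic to the standard $\RP^2$ through totally real Lagrangian surfaces.
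\end{thm}

\begin{proof}
We attach to each $L\in\tL$ a Hermitian form $\kappa^L$ for which $L$ is minimal. Along $L$ we have $TX=TL\oplus I(TL)$. Define a Hermitian metric $m$ on $TX|_L$ by
\[
m(U+IV,\,U'+IV')=g_0(U,U')+g_0(V,V'),\qquad U,V,U',V'\in TL .
\]
Its fundamental form vanishes on $TL$.

The normal injectivity radius of $L$ in $(X,g_0)$ is locally bounded below on the metrizable space $\tL$. By a partition of unity, there is a continuous function $\varepsilon>0$ on $\tL$ that is smaller than this radius. Extend $m$ to the tube of radius $\varepsilon(L)$ by $g_0$-parallel transport along normal geodesics. The extension is Hermitian because $I$ is parallel.

Fix a smooth function $\chi:\R\to[0,1]$ that equals $1$ near $0$ and vanishes on $[\frac12,\infty)$. Let $\chi_L=\chi(\operatorname{dist}(\cdot,L)/\varepsilon(L))$, and let $\kappa^L$ be the normalized fundamental form of
\[
\chi_L\,m+(1-\chi_L)\,g_0 .
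\]
Then $\kappa^L|_L=0$, so $L=L(\kappa^L)$ by Proposition \ref{unique}. Locally in $L$, the forms $\kappa^L$ lie in a fixed $\cK_W$ and depend continuously on $L$. In the notation of (\ref{segment}), the map
\[
\tL\times[0,1]\to\tL,\qquad (L,t)\mapsto L\bigl((\kappa^L)_t\bigr)
\]
is thus a homotopy from the constant map with value $S$ to the identity.

The involution $\sigma$ is a holomorphic isometry of $g_0$. If $L$ is $\sigma$-invariant, then so are all the forms $(\kappa^L)_t$, and by Proposition \ref{unique} so are their minimal spheres. By Lemma \ref{topology}, the homotopy restricts to a contraction of $\cL$.
\end{proof}

\begin{thm}
There is a real-analytic $N\in\cL$ with a neighborhood in $\CP^2$ that contains no twistor surface of a Zoll metric. In particular, the twistor surfaces are not dense in $\cL$.
\end{thm}

\begin{proof}
Take $N=N_G$ with $G(z)=3z^2$. Then $A(\rho)=\frac32\rho^2$. At $\rho^2=\frac23$ the left side of (\ref{bound}) equals $2/\sqrt3>1$. Apply Proposition \ref{obstruction}.
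\end{proof}

\begin{thm}
The docile members of $\cL$ form a contractible set. Every Zoll metric with a docile twistor surface is joined to a round metric by a continuous path of Zoll metrics.
\end{thm}

\begin{proof}
We follow the scheme of Theorem \ref{contractible}, with product forms in place of $\kappa^L$. The map
\[
(u,u')\longmapsto\frac{\bigl(1-uu',\ i(1+uu'),\ u+u'\bigr)}{u-u'}
\]
identifies $X$ with the complement of the diagonal in $\CP^1\times\CP^1=S^2\times S^2$. The involution $\sigma$ exchanges the factors, and $S$ is the graph of the antipodal map. The docile surfaces lift exactly to the graphs of fixed-point-free, orientation-reversing involutions $\varphi$ of $S^2$, see \cite[proof of Lemma 1]{lm2}.

In these coordinates $\Upsilon$ is an imaginary constant times $du\wedge du'/(u-u')^2$. Hence $\omega$ is a constant multiple of $d(d_pc)$, where
\[
c(p,q)=-\log|p-q|
\]
and $|p-q|$ is the chordal distance. The graph of a fixed-point-free map $\varphi$ is therefore Lagrangian if and only if
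\begin{equation}\label{potential}
dv(p)+d_pc(p,\varphi(p))=0
\end{equation}
for some function $v$. The map $q\mapsto d_pc(p,q)$ is a multiple of stereographic projection from $p$. So (\ref{potential}) defines a fixed-point-free map $\varphi_v$ for every $v$.

\emph{Step 1: for each positive area form $\mu$ there is exactly one fixed-point-free diffeomorphism $\varphi^\mu$ with Lagrangian graph that pulls $\mu$ back to $-\mu$.}

Existence is the regularity theorem for the reflector problem \cite{gw,loe}. It states that the optimal transport map for the cost $c$ between smooth positive densities of equal mass on $S^2$ is a diffeomorphism $\varphi_v$ with $v$ smooth. Having no fixed point, it reverses orientation.

For uniqueness, differentiate (\ref{potential}). If $\varphi_v$ is a diffeomorphism, then
\[
w_v=\nabla^2v+\nabla^2_pc(p,\varphi_v(p))
\]
is nondegenerate. At a minimum of $v$ we have $\varphi_v(p)=-p$, and $\nabla_p^2c(p,-p)>0$. So $w_v$ is positive definite there, and hence everywhere. The condition $\varphi_v^*\mu=-\mu$ takes the form
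\begin{equation}\label{MA}
\log\det w_v=B_\mu(p,dv)
\end{equation}
with $B_\mu$ smooth. The difference of two solutions satisfies a linear elliptic equation without zeroth order term, so it is constant.

\emph{Step 2: the contraction.}

The inverse of $\varphi^\mu$ has the same properties as $\varphi^\mu$, so $\varphi^\mu$ is an involution. Lemma \ref{linear} applies to the linearization of (\ref{MA}). For $\mu'$ near $\mu$, the implicit function theorem thus solves (\ref{MA}) up to an additive constant. This constant vanishes because $\varphi_v$ has degree $-1$. Hence $\varphi^\mu$ depends continuously on $\mu$.

Let $\mu_0$ be the round area form, and let $\varphi$ be the involution of a docile member of $\cL$. As in \cite[Lemma 3]{lm2}, the positive form $\mu=\frac12(\mu_0-\varphi^*\mu_0)$ satisfies $\varphi^*\mu=-\mu$. So $\varphi=\varphi^\mu$. The involutions $\varphi^{(1-t)\mu_0+t\mu}$ give the required contraction to the antipodal map.

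\emph{Step 3: the metrics.}

Let $N$ be docile and $p\in Q$. By \cite[Theorem 1, Propositions 1 and 2]{lm2}, a unique holomorphic disc through $p$ represents the generator of $H_2(\CP^2,N)$. It is embedded, meets $Q$ once and transversely, and has normal Maslov index one. Such a disc is Fredholm regular, and its infinitesimal deformations are determined freely by their normal value at $p$. The discs therefore depend smoothly on $p$ and continuously on $N$.

If $N\in\cL$, their residues form a hypersurface as in Lemma \ref{metric}. This gives a Zoll metric $g_N$ on $Q$ that depends continuously on $N$. For $N=\RP^2$ it is $SO(3)$-invariant, hence round.

Suppose now that $N$ is also a twistor surface of a Zoll metric $g$. The discs in (T1) are then the discs just described. Identify $S^2$ with $Q$ by (T2). Then $g$ is conformal to $g_N$, and by (T3) and Lemma \ref{metric} the two metrics have the same unparametrized geodesics. Their Christoffel symbols then show that the conformal factor is constant. So Step 2 joins $g$ to a round metric through Zoll metrics.
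\end{proof}

\section{Examples of totally real Lagrangian planes}\label{sec ex}

\begin{exa}
Let $G(z)=\lambda z^2$. Condition (\ref{bound}) reads $|\lambda|\le3\sqrt3/2$. This threshold has a classical meaning. Let $f^0=\xi/\zeta+\bar\xi\zeta$, with $2\xi\cdot\bar\xi=1$, be an odd disc for the round sphere, and put
\[
B(\zeta)=2\lambda\bigl(|\xi_3|^2+\bar\xi_3^{\,2}\zeta^2\bigr).
\]
On $\partial D$ we have $\re B=G(f^0_3)$. Hence $(e^Bf^0_+,\,e^{-B}f^0_-,\,f^0_3)$ is an odd disc with boundary on $L_G$, for every $\lambda$. For $|\lambda|<3\sqrt3/2$ the residues of these discs form a circle bundle over $Q$, and Lemma \ref{metric} yields the metric
\[
\sin^2r\,\bigl(ds_G^2+d\phi^2\bigr)=(1+h)^2dr^2+\sin^2r\,d\phi^2,\qquad h=-\lambda\sin^2r\cos r .
\]
This is one of Zoll's surfaces of revolution. Beyond the threshold the discs persist, but $1+h$ changes sign and the residues fold over $Q$.
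\end{exa}

\begin{exa}
In the coordinates of Theorem \ref{docile} we have $u=z_+/(1-z_3)$. On $L_G$ this gives
\[
\log|u|=G(z_3)+\tfrac12\log\frac{1+z_3}{1-z_3}\,.
\]
So $N_G$ is docile exactly when $(1-z_3^2)\,|G'(z_3)|<1$ on $[-1,1]$. For $G=\lambda z^2$ this means $|\lambda|<3\sqrt3/4$. Docility is thus strictly stronger than the condition under which Example 1 produces a metric.
\end{exa}

\begin{exa}
Let $G_n(z)=n^{-1/3}\cos nz$. Then $A(\rho)=n^{-1/3}J_0(n\rho)$, where $J_0$ is the Bessel function. The maximum of $|A'|$ on $[\frac12,\frac34]$ grows like $n^{1/6}$, so (\ref{bound}) fails for large $n$. Since $G_n\to0$ uniformly on $[-1,1]$, there are surfaces as in Theorem \ref{counter} arbitrarily $C^0$-close to the standard $\RP^2$. Every member of $\cL$ that is sufficiently $C^1$-close to $\RP^2$ is docile, so in the existence theorem of \cite{lm2} closeness in $C^1$ cannot be replaced by closeness in $C^0$.
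\end{exa}

\end{document}
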